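\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\td}{\operatorname{td}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Z}{\mathbb Z}

\title{The Spectrum of Triangle-Regular Graphs\\ and a Conjecture of Sheffield and Xi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(r,c)$-graph} is an $r$-regular graph in which every vertex lies in exactly $c$ triangles. Caro, Lauri, Mifsud, Yuster, and Zarb asked which pairs $(r,c)$ occur, and Sheffield and Xi conjectured that every such pair is realized by an abelian Cayley graph. We disprove the conjecture for every sufficiently large $r$: at least $r^{5/4-o(1)}$ values of $c$ occur, but not in any vertex-transitive graph. We also decide the existence problem for all but $O(r)$ values of $c$. In particular, the least value that does not occur is
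\[
 \binom r2-\frac12r^{3/2}-\frac1{2\sqrt6}r^{5/4}+O(r).
\]
The necessary conditions come from a canonical partition into regular near-cliques, applied first to the graph and then to the complement of one part. The matching construction joins two copies of a near-clique by a regular bipartite graph and then corrects a bounded error at each vertex.
\end{abstract}

\section{Introduction and main results}
The \emph{triangle-degree} $\td_G(v)$ counts the triangles of a graph $G$ through a vertex $v$, or equivalently the edges spanned by the neighbors of $v$. An $r$-regular graph whose triangle-degrees all equal $c$ is an \emph{$(r,c)$-graph}. Such graphs go back to Nair and Vijayakumar \cite{NV} and are also called \emph{triangle-regular} or \emph{$(r,c)$-constant}. The \emph{spectrum} $\spec(r)$ is the set of integers $c\in[0,\binom r2]$ for which an $(r,c)$-graph exists. Every vertex-transitive graph is triangle-regular, and it is natural to ask whether these symmetric examples account for the whole spectrum.

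The problem of determining $\spec(r)$ is due to Caro, Lauri, Mifsud, Yuster, and Zarb \cite{CLMYZ}. They proved that it contains every integer $0\le c\le r^2/2-5r^{3/2}$ and omits $\binom r2-m$ for $1\le m\le r/3$. Caro and Mifsud \cite{CM} determined it for $r\le6$. Sheffield and Xi \cite{SX} extended the excluded range to $m\le(r-2)/2$. Hak, Kozerenko, Lohvynov, and Yarosh \cite{HKLY} then showed, for $r\ge7$, that only $r(r-2)/2$ can occur strictly between $\binom{r-1}2$ and $\binom r2$, and that $r(r-3)/2$ occurs exactly when $3\mid r$. All these exclusions lie within $r$ of $\binom r2$.

For Cayley graphs of abelian groups, Sheffield and Xi went much further. They proved that $c=\binom r2-rx/2+O(x^2)$ for some integer $x$, and they realized intervals of values of this form. They asked whether the spectrum of general graphs has similar gaps, and whether it omits a value at distance $\Omega(r^{3/2})$ from $\binom r2$. Their Conjecture~1 states that whenever an $(r,c)$-graph exists, some abelian Cayley graph is an $(r,c)$-graph.

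We answer both questions affirmatively, with sharp constants, and we disprove the conjecture.

\begin{theorem}\label{thm:main}
The least nonnegative integer outside $\spec(r)$ is
\[
 \binom r2-\frac12\,r^{3/2}-\frac1{2\sqrt6}\,r^{5/4}+O(r).
\]
The number of integers in $[0,\binom r2]$ outside $\spec(r)$ is
\[
 \frac13\,r^{3/2}+\frac{10+8\sqrt2}{135\sqrt3}\,r^{5/4}+O(r).
\]
\end{theorem}

\begin{theorem}\label{thm:transitive}
For every $\varepsilon>0$ and every sufficiently large $r$, there are at least $r^{5/4-\varepsilon}$ values $c\in\spec(r)$ for which no $(r,c)$-graph is vertex-transitive. In particular, Conjecture~1 of \cite{SX} fails for every sufficiently large $r$.
\end{theorem}

Both theorems rest on a description of the spectrum by two integer parameters. Put
\[
 Q_x(z)=z(x+1-z).
\]
For a given $r$, call a pair of integers $(x,z)$ \emph{admissible} if
\[
 0\le2z\le x\le1.2\sqrt r,
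 \qquad\text{and}\qquad
 3\nmid x+z+1\ \text{ or }\ 3\mid r+x+1.
\]

\begin{theorem}\label{thm:param}
There is an absolute constant $B$ such that the following holds for all sufficiently large $r$. Let $c$ be an integer and put $\mu=r(r-1)-2c$.
\begin{enumerate}
\item[\rm(i)] If $c\in\spec(r)$ and $Br\le\mu\le1.1r^{3/2}$, then some admissible pair $(x,z)$ satisfies
\[
 0\le rx-Q_x(z)-\mu\le3(z+B)^2.
\]
\item[\rm(ii)] If some admissible pair $(x,z)$ with $z\ge70$ satisfies
\[
 42\le rx-Q_x(z)-\mu\le3(z-70)^2,
\]
then $c\in\spec(r)$.
\end{enumerate}
\end{theorem}

This does not determine $\spec(r)$ exactly. It leaves $O(r)$ values undecided, whereas the earlier results left on the order of $r^{3/2}$. An analogous threshold and system of gaps for the \emph{total} number of triangles in a graph of given order was found by Kittipassorn and Popielarz \cite{KP}.

The proof runs as follows. A regular graph with nearly complete neighborhoods has a canonical partition into near-cliques, which we call clusters. Proposition~\ref{prop:uniform} shows that if the triangle-degrees are close enough to constant, then each cluster induces an exactly regular graph. In the relevant range, the complement of a cluster satisfies the hypotheses of the same proposition. The two successive partitions produce the parameters $x$ and $z$, and a comparison of their part sizes gives the condition modulo $3$. In a vertex-transitive graph all parts of the second partition have the same size, which imposes a much stronger divisibility condition. Our construction avoids it by using parts of two sizes.

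Section~2 contains the counting identities and a correction lemma, and Section~3 establishes the partition into clusters. The two parts of Theorem~\ref{thm:param} are proved in Sections~4 and~5. Theorem~\ref{thm:transitive} follows in Section~6 and Theorem~\ref{thm:main} in Section~7.

\section{Preliminaries}
Graphs are finite, simple, and nonempty. Implied constants are absolute, except that in Section~6 they may depend on $\varepsilon$. We write $N[v]$ for the closed neighborhood of $v$, and
\[
 \mu_H(v)=\deg_H(v)\bigl(\deg_H(v)-1\bigr)-2\td_H(v)
\]
for the number of ordered pairs of distinct nonadjacent neighbors of $v$ in $H$. The function $Q_x$ is increasing on $[0,x/2]$, and direct expansion gives
\begin{equation}\label{eq:Q}
 Q_x(b+x')=Q_x(b)+Q_{x-2b}(x').
\end{equation}

\subsection{Complementation}
The next lemma restates the identity of Nair and Vijayakumar \cite{NV} in terms of $\mu$.

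\begin{lemma}\label{lem:complement}
Let $F$ be a graph and put $a_v=\deg_F(v)$. Then
\[
 \mu_{\overline F}(v)=2|E(F)|-2\sum_{u\in N_F(v)}a_u+a_v(a_v-1)-\mu_F(v).
\]
If $F$ is $a$-regular on $k$ vertices, then $\mu_{\overline F}(v)=a(k-1-a)-\mu_F(v)$.
\end{lemma}
\begin{proof}
The number $\mu_{\overline F}(v)/2$ counts the edges of $F$ with no endpoint in $N_F(v)$. The number of edges with an endpoint in $N_F(v)$ is $\sum_{u\in N_F(v)}a_u-\td_F(v)$. Now substitute $2\td_F(v)=a_v(a_v-1)-\mu_F(v)$.
\end{proof}

\subsection{Uniform partitions}
Let $H$ be a $d$-regular graph with a partition of its vertex set. For a vertex $v$ in a part $K$, let $F$ be the complement of $H[K]$ and put
\[
 a_v=\deg_F(v),\qquad b_v=|N_H(v)\setminus K|.
\]
Let $\sigma(v)$ be the number of triangles of $H$ through $v$ that are not contained in $K$, and let $b^*$ be the maximum of $b_u$ over all $u\in V(H)$. Note that
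\begin{equation}\label{eq:size}
 |K|=d+1+a_v-b_v.
\end{equation}

\begin{lemma}[counting across a partition]\label{lem:count}
For every $v\in K$,
\begin{align}
 \mu_H(v)&=2|E(F)|+2db_v-\mu_F(v)-2\sigma(v)\notag\\
 &\quad-2\sum_{u\in N_F(v)}a_u+a_v(a_v-1)-b_v(b_v+1),\label{eq:general}\\
 2\sigma(v)&\le b_v(b_v-1)+2b_v(b^*-1).\label{eq:sigma}
\end{align}
\end{lemma}
\begin{proof}
The degree of $v$ in $H[K]$ is $d-b_v$, so
\[
 \mu_H(v)-\mu_{H[K]}(v)=2db_v-b_v(b_v+1)-2\sigma(v).
\]
Lemma~\ref{lem:complement} now gives \eqref{eq:general}. At most $\binom{b_v}2$ triangles through $v$ have two vertices outside $K$. If a triangle $vuw$ has $u\notin K$ and $w\in K$, then $v$ and $w$ are distinct neighbors of $u$ outside the part of $u$. There are at most $b_v(b^*-1)$ such triangles, which proves \eqref{eq:sigma}.
\end{proof}

\begin{definition}
The partition is \emph{uniform} if the pair $(a_v,b_v)$ is constant on each part. Its value $(a,b)$ is the \emph{type} of the part, and $a+2b$ is the \emph{level} of the part.
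\end{definition}

\begin{lemma}[level formula]\label{lem:level}
Let $K$ be a part of type $(a,b)$ and level $x$ in a uniform partition of a $d$-regular graph $H$. Then $|K|=d+x+1-3b$, and every $v\in K$ satisfies
\begin{equation}\label{eq:level}
 \mu_H(v)=dx-Q_x(b)-\mu_F(v)-2\sigma(v)\le dx.
\end{equation}
If no part has a larger level, then also $\mu_H(v)\ge dx-x(x-1)=Q_d(x)$.
\end{lemma}
\begin{proof}
The size is given by \eqref{eq:size}. Substituting $2|E(F)|=a(d+1+a-b)$ in \eqref{eq:general} gives \eqref{eq:level}, since $Q_x(b)=b(a+b+1)$. If $x$ is the largest level, then $2b^*\le x$, and \eqref{eq:sigma} yields
\begin{align*}
 dx-\mu_H(v)&\le b(a+b+1)+a(a-1)+b(b-1)+b(x-2)\\
 &=x(x-1)-2ab.\qedhere
\end{align*}
\end{proof}

\subsection{Local corrections}
Degrees and triangle-degrees add under Cartesian products, a fact used throughout \cite{CLMYZ,SX}. We need a variant in which the second factor depends on the vertex.

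\begin{lemma}[correction of triangle-degrees]\label{lem:correct}
Let $c,t$ be nonnegative integers, and let $H$ be a $d$-regular graph with $c-t\le\td_H(v)\le c$ for every $v$. Then $c\in\spec(r)$ for every $r\ge d+2t$. In particular, $\spec(r)$ contains $\spec(d)$ for every $d\le r$, as well as every integer in $[0,r/2]$.
\end{lemma}
\begin{proof}
Put $t_v=c-\td_H(v)$. Let $J_v$ be the Cartesian product of $t_v$ copies of $K_3$ and $r-d-2t_v$ copies of $K_2$; this is an $(r-d,t_v)$-graph. Define a graph on $V(H)\times\prod_{v}V(J_v)$ with two kinds of edges. Join $(v,p)$ to $(v',p)$ when $vv'\in E(H)$. Join $(v,p)$ to $(v,p')$ when $p$ and $p'$ differ only in coordinate $v$ and $p_vp'_v\in E(J_v)$.

Two neighbors of $(v,p)$ of different kinds differ in both components, so they are nonadjacent. The neighborhood of $(v,p)$ is therefore the disjoint union of the neighborhood of $v$ in $H$ and that of $p_v$ in $J_v$. It has $r$ vertices and $c$ edges. For the last assertions, take $t=0$ or $H=K_1$.
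\end{proof}

\section{The partition into clusters}
For abelian Cayley graphs, the role of the following lemma is played by the approximation of a nearly closed set by a subgroup; see Fournier \cite{Fournier} and Sheffield and Xi \cite{SX}. Near-clique structure in regular graphs with many triangles also appears in \cite{HLM}. The version needed here follows from the triangle inequality.

\begin{lemma}[existence of clusters]\label{lem:clusters}
Let $H$ be a $d$-regular graph with $\mu_H(v)\le\lambda d$ for all $v$, where $0\le12\lambda\le d$. Then
\[
 |N[u]\cap N[v]|>\frac{d+1}2
\]
defines an equivalence relation on $V(H)$. For the partition into its classes, $a_v,b_v\le3\lambda/2$ for every $v$.
\end{lemma}
\begin{proof}
Put $n=d+1$ and
\[
 D(u,v)=|N[u]\setminus N[v]|=\tfrac12\,|N[u]\mathbin{\triangle}N[v]|.
\]
The function $D$ is symmetric and satisfies the triangle inequality. Moreover,
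\begin{equation}\label{eq:D}
 \sum_{w\in N[v]}D(v,w)=\mu_H(v)\le\lambda n.
\end{equation}
Sum the inequality $D(u,v)\le D(u,w)+D(v,w)$ over the $n-D(u,v)$ vertices $w\in N[u]\cap N[v]$. This gives
\[
 D(u,v)\bigl(n-D(u,v)\bigr)\le2\lambda n.
\]
The larger factor is at least $n/2$, so the smaller is at most $4\lambda<n/3$. Hence related pairs have $D<n/3$ and unrelated pairs have $D>2n/3$. The triangle inequality now shows that the relation is transitive.

Each neighbor of $v$ in another class contributes more than $2n/3$ to \eqref{eq:D}, so $b_v\le3\lambda/2$. Since $D(v,w)=|N[w]\setminus N[v]|$, the sum in \eqref{eq:D} also counts the edges leaving $N[v]$. Each vertex outside $N[v]$ in the class of $v$ is incident with more than $2n/3$ of these edges. Thus $a_v\le3\lambda/2$.
\end{proof}

We call these classes the \emph{clusters} of $H$. By their definition, they are permuted by every automorphism of $H$. The coefficient $2$ in the next hypothesis is needed for the second-order terms in Theorem~\ref{thm:main}.

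\begin{proposition}[uniformity of clusters]\label{prop:uniform}
There is an absolute constant $C_0$ with the following property. Let $H$ be $d$-regular with $d\ge1$, and let $\lambda,W\ge0$ satisfy
\[
 \lambda d-W\le\mu_H(v)\le\lambda d\quad\text{for all }v,
 \qquad
 \lambda^2+W\le2d-C_0\sqrt d.
\]
Then Lemma~\ref{lem:clusters} applies, the clusters form a uniform partition, and every cluster has level $\lambda+O(1)$.
\end{proposition}
\begin{proof}
The hypotheses give $\lambda\le\sqrt{2d}$, $W\le2d$, and $d\ge C_0^2/4$. Thus Lemma~\ref{lem:clusters} applies once $C_0\ge34$, and all $a_v,b_v$ are $O(\sqrt d)$. The implied constants below do not depend on $C_0$.

Let $K$ be a cluster. By Lemma~\ref{lem:count}, every $v\in K$ satisfies
\begin{equation}\label{eq:rough}
 \lambda d=2|E(F)|+2db_v+O(d).
\end{equation}
Hence $b_v$ varies by $O(1)$ on $K$, and by \eqref{eq:size} so does $a_v$. It follows that
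\[
 2|E(F)|=|K|\bigl(a_v+O(1)\bigr)=da_v+O(d).
\]
Substitution in \eqref{eq:rough} shows that $a_v+2b_v=\lambda+O(1)$ at every vertex of $H$. In particular $2b^*\le a_v+2b_v+O(1)$ for every $v$, and \eqref{eq:sigma} gives
\begin{align*}
 0\le\mu_F(v)+2\sigma(v)
 &\le a_v^2+b_v^2+b_v(a_v+2b_v)+O(\sqrt d)\\
 &\le(a_v+2b_v)^2+O(\sqrt d)=\lambda^2+O(\sqrt d).
\end{align*}
Since $a_v$ and $b_v$ are $O(\sqrt d)$ and vary by $O(1)$ on $K$, each term in the second line of \eqref{eq:general} varies by $O(\sqrt d)$ on $K$. Comparing \eqref{eq:general} at two vertices $u,v\in K$, we obtain
\[
 2d\,|b_u-b_v|\le W+\lambda^2+O(\sqrt d).
\]
For large enough $C_0$ the right-hand side is less than $2d$. Then $b_u=b_v$, and $a_u=a_v$ by \eqref{eq:size}.
\end{proof}

\section{Necessary conditions}
In this section $r$ is sufficiently large, and $G$ is an $(r,c)$-graph with
\[
 \mu=r(r-1)-2c\le1.1r^{3/2}.
\]
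Proposition~\ref{prop:uniform} applies with $d=r$, $\lambda=\mu/r$, and $W=0$. Let $x$ be the largest level of a cluster of $G$, and put $y=rx-\mu$. By that proposition and Lemma~\ref{lem:level},
\begin{equation}\label{eq:first}
 x=\mu/r+O(1),\qquad x\le1.2\sqrt r,\qquad 0\le y\le x(x-1).
\end{equation}
Equivalently, the last condition says that $c$ exceeds $\binom r2-rx/2$ by an amount between $0$ and $\binom x2$. This already extends the abelian Cayley estimate of \cite{SX} to arbitrary graphs. When $y$ is small, the argument can be repeated inside a cluster.

\begin{lemma}[the second partition]\label{lem:second}
There is an absolute constant $C_1$ with the following property. Suppose that $x\ge1$ and that $\zeta=y/x$ satisfies
\begin{equation}\label{eq:small}
 3\zeta^2\le2x-C_1\sqrt x.
\end{equation}
Let $K$ be a cluster of $G$, of type $(a,b)$. Then $K$ has level $x$, and Proposition~\ref{prop:uniform} applies to the complement $F$ of $G[K]$. For each cluster $L$ of $F$, of type $(a',b')$, the integer $z_L=b+a'+2b'$ satisfies $z_L=\zeta+O(1)$, $2z_L\le x$, and
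\begin{gather}
 0\le y-Q_x(z_L)\le3z_L^2+O(z_L+1),\label{eq:second}\\
 |K|=r+x+1-3b,\qquad |L|=x+z_L+1-3(b+b').\label{eq:sizes}
\end{gather}
\end{lemma}
\begin{proof}
Condition \eqref{eq:small} forces $x\ge C_1^2/4$, so we may assume that $x$ is large. It also gives $y\le x^{3/2}<r$. A cluster of level less than $x$ would give $\mu\le r(x-1)$ by \eqref{eq:level}, that is, $y\ge r$. Hence every cluster has level $x$, and
\begin{equation}\label{eq:y}
 y=Q_x(b)+\mu_F(v)+2\sigma(v)\qquad(v\in K).
\end{equation}
Here and below, $\sigma$ and $b^*$ refer to the clusters of $G$.

From $b\le x/2$ and $Q_x(b)\le\zeta x$ we obtain first $b\le2\zeta$, and then
\[
 bx\le\zeta x+b^2\le\zeta x+4\zeta^2\le(\zeta+3)x.
\]
This holds for every cluster, so $b^*\le\zeta+3$. The graph $F$ is regular of degree $a=x-2b=x-O(\sqrt x)$. Define
\[
 \lambda=\frac{y-Q_x(b)}a=\zeta-b+O(1),\qquad W=b^2+2b(\zeta+3).
\]
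By \eqref{eq:y} and \eqref{eq:sigma}, we have $\lambda\ge0$ and $\lambda a-W\le\mu_F(v)\le\lambda a$ for all $v\in K$. Furthermore,
\begin{equation}\label{eq:window}
 \lambda^2+W=\zeta^2+2b^2+O(\zeta+1)\le3\zeta^2+O(\zeta+1).
\end{equation}
If $C_1$ is large enough, this is at most $2a-C_0\sqrt a$. Thus Proposition~\ref{prop:uniform} applies to $F$.

A cluster $L$ of $F$ has level $x'=a'+2b'=\lambda+O(1)$. Hence $z_L=b+x'=\zeta+O(1)$, which is at most $x/2$. The sizes in \eqref{eq:sizes} follow from Lemma~\ref{lem:level}, applied to $G$ and to $F$. For $v\in L$, equations \eqref{eq:Q} and \eqref{eq:y} give
\[
 y-Q_x(z_L)=2\sigma(v)+\mu_F(v)-Q_a(x').
\]
Since $\mu_F(v)\le ax'$, the right-hand side is at most $W+x'^2$. Together with \eqref{eq:window}, this proves the upper bound in \eqref{eq:second}. If $L$ has the largest level in $F$, then $\mu_F(v)\ge Q_a(x')$ by Lemma~\ref{lem:level}, so $y\ge Q_x(z_L)$. Monotonicity of $Q_x$ extends this inequality to the other clusters of $F$.
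\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}\,{\rm(i)}]
Since $Br\le\mu\le rx$, we have $x\ge B$. We must find an admissible pair $(x,z)$ with $0\le y-Q_x(z)\le3(z+B)^2$.

Suppose first that \eqref{eq:small} holds, and fix a cluster $K$. If none of the pairs $(x,z_L)$ were admissible, then by \eqref{eq:sizes} every $|L|$ would be divisible by $3$ while their sum $|K|$ would not be. So some $(x,z_L)$ is admissible, and \eqref{eq:second} gives the required bounds for large $B$.

If \eqref{eq:small} fails, then $\zeta\ge\sqrt{2x/3}-C_1$, and in particular $y\ge x$ for large $B$. Of any two consecutive integers in $[0,x/2]$, at least one forms an admissible pair with $x$. Since $Q_x(1)=x$, there is therefore a largest $z$ such that $(x,z)$ is admissible and $Q_x(z)\le y$. If $z+2\le x/2$, then
\[
 y<Q_x(z+2)\le\min\{Q_x(z)+2x,\ x(z+2)\}.
\]
Hence $z+2>\zeta$, and $y-Q_x(z)<2x\le3(z+B)^2$ for $B\ge C_1+2$. If $z+2>x/2$, then for $B\ge3$ we have, by \eqref{eq:first},
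\[
 Q_x(z)+3(z+B)^2\ge z^2+3(z+3)^2>(2z+4)^2>x^2\ge y.\qedhere
\]
\end{proof}

\section{The construction}
Let $r$ be sufficiently large, and fix an admissible pair $(x,z)$ with $z\ge70$. Put
\[
 b=z-x',\qquad a=x-2b,\qquad k=r+x+1-3b,
\]
where $x'\in\{6,7\}$ is chosen to make $k$ even. Then $a\ge2x'$ and $k-1-a=r-b$.

\subsection{The graph of missing edges}
Choose $b_1\in\{0,1\}$ so that $a+x'+1-3b_1$ is even, and let $b_2=b_1+2$. For $i=1,2$ put
\[
 a_i=x'-2b_i\ge0,\qquad s_i=a+x'+1-3b_i.
\]
The integers $s_1$ and $s_2=s_1-6$ are even, and
\begin{equation}\label{eq:s}
 10\le s_i\le x-2z+22,\qquad s_i-(2a_i+3)=a-x'+b_i-2>0.
\end{equation}

\begin{lemma}[two part sizes]\label{lem:sizes}
There are integers $n_1,n_2\ge z$ with $k=n_1s_1+n_2s_2$.
\end{lemma}
\begin{proof}
Modulo $3$ we have $s_i\equiv x+z+1$ and $k\equiv r+x+1$. Since $k$ is even and $(x,z)$ is admissible, the number $g=\gcd(s_1,s_2)\in\{2,6\}$ divides $k$. By \eqref{eq:s},
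\[
 z(s_1+s_2)+\frac{s_1s_2}2\le\frac{(s_1+2z)(s_2+2z)}2\le\frac{(x+22)^2}2\le0.72r+O(\sqrt r)<k.
\]
Thus $k-z(s_1+s_2)$ is a multiple of $g$ exceeding $s_1s_2/g$. Every such number is a nonnegative integer combination of $s_1$ and $s_2$.
\end{proof}

Let $V_i=\Z_{n_i}\times\Z_{s_i}$, and call the sets $\{p\}\times\Z_{s_i}$ its \emph{rows}. For $w\in V_i$ with odd second coordinate, let $M(w)$ be the perfect matching that joins $v$ to $v+w$ for every $v$ with even second coordinate. Different elements $w$ give edge-disjoint matchings. Form a graph on $V_i$ by making every row a clique, deleting
\[
 M(0,2h+1)\qquad(1\le h\le a_i),
\]
and adding
\[
 M(h,3)\qquad(1\le h\le b_i).
\]
Let $F$ be the disjoint union of these two graphs.

\begin{lemma}[properties of $F$]\label{lem:F}
The graph $F$ is $a$-regular on $k$ vertices. Two distinct vertices of the same $V_i$ whose second coordinates differ by $0$, $\pm1$, or $\pm2$ are adjacent in $F$ exactly when they lie in the same row. For every vertex $v$,
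\begin{equation}\label{eq:Fbar}
 2\td_{\overline F}(v)=r(r-1)-rx+Q_x(z)+\delta(v),\qquad\text{where }0\le\delta(v)\le42.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:s}, all the listed matchings are distinct, and their edges change the second coordinate by a residue in $\{3,\ldots,s_i-3\}$. This proves the assertion about adjacency. A vertex of $V_i$ has degree $s_i-1-a_i+b_i=a$.

The rows form a uniform partition of $F$, with types $(a_i,b_i)$, and all have level $x'$. By Lemma~\ref{lem:level}, the number $\delta(v)=\mu_F(v)-Q_a(x')$ lies between $0$ and $x'(x'-1)\le42$. The graph $\overline F$ is $(r-b)$-regular, so Lemma~\ref{lem:complement} gives
\begin{align*}
 2\td_{\overline F}(v)&=(r-b)(r-b-1)-a(r-b)+\mu_F(v)\\
 &=r(r-1)-rx+Q_x(b)+Q_a(x')+\delta(v).
\end{align*}
Now apply \eqref{eq:Q}.
\end{proof}

\subsection{Joining two blocks}
We join two copies of $\overline F$ through a zero-one matrix with prescribed margins. The margins fix the degree, while the positions of the ones control the triangle-degrees. This block form was used by Zhang \cite{Zhang} to make the triangle-degrees of a regular graph pairwise distinct.

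Let $f,j$ be integers with $0\le3j\le f\le z$, and put
\[
 Y=\bigl(\{1,\ldots,j\}\times\{0,1,2\}\bigr)\cup\bigl(\{j+1,\ldots,f-2j\}\times\{0\}\bigr).
\]
Since $n_i\ge z$, we may regard $Y$ as an $f$-element subset of each $V_i$. Let $X$ be the $k\times k$ zero-one matrix with $X_{uv}=1$ exactly when $u,v$ lie in the same $V_i$ and $v-u\in Y$. With $A$ the adjacency matrix of $\overline F$, let $H_{f,j}$ be the graph with adjacency matrix
\[
 \begin{pmatrix}A&X\\X^\top&A\end{pmatrix}.
\]

\begin{lemma}[triangle-degrees of the joined graph]\label{lem:join}
The graph $H_{f,j}$ is $(r-b+f)$-regular, and both copies of a vertex $v$ of $F$ have triangle-degree
\[
 \td_{\overline F}(v)+3t,\qquad\text{where }t=\binom f2-3j.
\]
\end{lemma}
\begin{proof}
All row and column sums of $X$ equal $f$, which gives the degree. Exactly $t$ unordered pairs of elements of $Y$ lie in different rows.

Take $v$ in the first block. Its neighbors in the second block are the vertices $v+w$ with $w\in Y$. By Lemma~\ref{lem:F}, two of them, $v+w$ and $v+w'$, are adjacent in $\overline F$ exactly when $w,w'$ lie in different rows. This gives $t$ triangles. The other neighbors of $v+w$ in the first block are the vertices $v+w-w'$ with $w'\in Y\setminus\{w\}$. Such a vertex is adjacent to $v$ in $\overline F$ under the same condition, which gives $2t$ further triangles. All remaining triangles through $v$ lie in the first block. For $v$ in the second block, replace $Y$ by $-Y$.
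\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}\,{\rm(ii)}]
Put $\omega=rx-Q_x(z)-\mu$ and $T=\lfloor(\omega-42)/6\rfloor$. Then $0\le T\le(z-70)^2/2$. Let $f$ be the least positive integer with $\binom f2\ge T$, so that $f\le z-69$, and put
\[
 j=\left\lceil\frac{\binom f2-T}3\right\rceil.
\]
If $f=1$ then $j=0$, and if $f\ge2$ then $\binom f2-T\le f-2$. In both cases $3j\le f$. The number $t=\binom f2-3j$ lies in $[T-2,T]$, whence $42\le\omega-6t\le59$.

By \eqref{eq:Fbar} and Lemma~\ref{lem:join}, both copies of each vertex $v$ satisfy
\[
 2\bigl(c-\td_{H_{f,j}}(v)\bigr)=\omega-6t-\delta(v)\in[0,59].
\]
Thus all triangle-degrees of $H_{f,j}$ lie in $[c-29,c]$. Its degree is smaller than $r$ by
\[
 b-f\ge(z-7)-(z-69)=62>2\cdot29.
\]
Lemma~\ref{lem:correct} gives $c\in\spec(r)$.
\end{proof}

\section{Vertex-transitive graphs}

\begin{lemma}[the divisibility obstruction]\label{lem:divides}
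In the setting of Lemma~\ref{lem:second}, suppose that $G$ is vertex-transitive. Then some positive integer $s=x+O(\zeta+1)$ divides an integer of the form $r+O(\zeta+1)$.
\end{lemma}
\begin{proof}
Automorphisms permute the clusters, so an automorphism of $G$ that maps one vertex of $K$ into $K$ preserves $K$. Hence $G[K]$ and its complement $F$ are vertex-transitive. All clusters $L$ of $F$ therefore have a common size $s$, and $s$ divides $|K|$. By \eqref{eq:sizes}, it also divides
\[
 |K|-|L|=r-z_L+3b'.
\]
The estimates follow from \eqref{eq:sizes} and $0\le b,b'\le z_L=\zeta+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
We may assume $\varepsilon<1/2$. Put $\eta=\varepsilon/4$ and $Z=r^{1/4-\eta}$. Consider the even integers
\begin{equation}\label{eq:family}
 \mu=rx-Q_x(z)-\omega,
\end{equation}
where $(x,z)$ is admissible and
\[
 \tfrac14\sqrt r\le x\le\tfrac12\sqrt r,\qquad
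 \tfrac12Z\le z\le Z,\qquad
 42\le\omega\le3(z-70)^2.
\]
By Theorem~\ref{thm:param}(ii), each gives a value $c=\binom r2-\mu/2$ in $\spec(r)$. For large $r$ we have
\[
 \omega<x-2z=Q_x(z+1)-Q_x(z),\qquad 0\le rx-\mu\le x(Z+1)<r.
\]
Thus $\mu$ determines $x$, $z$, and $\omega$, and every $x$ in the stated range contributes $\Omega(Z^3)$ distinct values.

Suppose that one of these values is realized by a vertex-transitive graph, and let $x_1$ be the largest level of its clusters. By \eqref{eq:first}, we have $x_1\le\frac12\sqrt r+O(1)$ and $0\le rx_1-\mu\le x_1^2<r$. Hence $x_1=x$ and $\zeta\le Z+1$, so \eqref{eq:small} holds. Lemma~\ref{lem:divides} shows that $x$ is within $O(Z)$ of a divisor of one of $O(Z)$ integers near $r$. Each of these integers has $O(r^\eta)$ divisors \cite[Theorem~315]{HW}. The number of such $x$ is therefore
\[
 O(Z^2r^\eta)=O(r^{1/2-\eta}).
\]
For the remaining $\Omega(\sqrt r)$ choices of $x$, no value in \eqref{eq:family} has a vertex-transitive realization. This gives $\Omega(\sqrt r\,Z^3)=\Omega(r^{5/4-3\eta})$ values, which is more than $r^{5/4-\varepsilon}$ for large $r$. The last assertion follows because Cayley graphs are vertex-transitive.
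\end{proof}

\section{Completion of the proof}
Let $r$ be sufficiently large. Call an even integer $\mu\in[0,r(r-1)]$ \emph{attained} if $\binom r2-\mu/2\in\spec(r)$, and \emph{missing} otherwise. \emph{Band $x$} consists of the even integers $\mu=rx-y$ with $0\le y<r$. For an admissible pair $(x,z)$ put
\begin{align*}
 I^+_{x,z}&=\bigl[Q_x(z),\ Q_x(z)+3(z+B)^2\bigr],\\
 I^-_{x,z}&=\bigl[Q_x(z)+42,\ Q_x(z)+3(z-70)^2\bigr],
\end{align*}
with $I^-_{x,z}=\varnothing$ for $z<70$. Both endpoints of $I^+_{x,z}$ increase with $z$. Finally, put
\[
 \theta(x)=\sqrt{2/3}\;x^{3/2}.
\]

\begin{lemma}[a single band]\label{lem:band}
There is an absolute constant $C$ such that the following holds whenever $C\le x\le1.1\sqrt r$ and $\mu=rx-y$ lies in band $x$.
\begin{enumerate}
\item[\rm(i)] If $\theta(x)+Cx\le y\le x^2-Cx$, or if $y\le x^2-r-Cx$, then $\mu$ is attained.
\item[\rm(ii)] If $y\ge x^2-r+Cx$ and $\mu$ is attained, then $y\in I^+_{x,z}$ for some admissible pair $(x,z)$. All these intervals lie in $[0,x^2+Cx]$.
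\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $x$, consecutive admissible values $z<z'$ satisfy $z'\le z+2$, so $Q_x(z')-Q_x(z)\le2x$. The intervals $I^-_{x,z}$ and $I^-_{x,z'}$ therefore overlap once $z\ge70+\sqrt{(2x+42)/3}$. The last admissible value is $z=x/2-O(1)$, and its interval ends at $x^2-O(x)$. Hence these intervals cover
\[
 [\theta(x)+O(x),\ x^2-O(x)].
\]
Theorem~\ref{thm:param}(ii) gives the first case of (i). For the second, write $\mu=r(x+1)-(y+r)$ and use the same covering for $x+1$. Its lower endpoint is $O(r^{3/4})$, which is less than $y+r$.

For (ii), take $C\ge B+1$, so that Theorem~\ref{thm:param}(i) applies. It gives an admissible pair $(x_1,z)$ with
\[
 y+r(x_1-x)\in I^+_{x_1,z}\subseteq[0,\ x_1^2+O(x_1)]\subseteq[0,2r).
\]
Thus $x_1\in\{x,x+1\}$. The second choice would give $y+r\le x^2+O(x)$, which is excluded when $C$ is large.
\end{proof}

\begin{proposition}[the last missing value]\label{prop:last}
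Let $x_*=\sqrt r+r^{1/4}/\sqrt6$. The largest missing value of $\mu$ is $rx_*+O(r)$.
\end{proposition}
\begin{proof}
Put $h(x)=x^2-r-\theta(x)$. Then
\begin{equation}\label{eq:h}
 h(x_*)=O(\sqrt r),\qquad h'(x)\ge\sqrt r\quad\text{for }0.9\sqrt r\le x\le1.1\sqrt r.
\end{equation}
Hence there is a constant $C'$ such that $h(x)\ge2Cx$ for $x_*+C'\le x\le1.1\sqrt r$. For these $x$, the two ranges in Lemma~\ref{lem:band}(i) cover the whole band. Thus every even $\mu$ between $rx_*+O(r)$ and $1.08r^{3/2}$ is attained.

In particular, for every sufficiently large $d$ the set $\spec(d)$ contains all integers in
\[
 \left[\binom d2-0.54d^{3/2},\ \binom d2-0.51d^{3/2}\right].
\]
These intervals overlap for consecutive large $d$. By Lemma~\ref{lem:correct}, the set $\spec(r)$ contains the integers in all of them with $d\le r$, and also those in $[0,r/2]$. It therefore contains every integer from $0$ to $\binom r2-0.51r^{3/2}$. This proves the upper bound.

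For the lower bound, consider $x\in[0.9\sqrt r,1.1\sqrt r]$ with $3\nmid r+x+1$. Let $z$ be the largest integer with
\[
 3\mid x+z+2,\qquad 3(z+B)^2+4z+5\le2x.
\]
Then $z=\sqrt{2x/3}-O(1)$, and $(x,z+1)$ is not admissible. Since $Q_x(z+2)-Q_x(z)=2x-4z-2$, at least two consecutive integers lie strictly between $I^+_{x,z}$ and $I^+_{x,z+2}$. Choose one of them, $y$, for which $rx-y$ is even. It lies in no interval $I^+_{x,z'}$ with $(x,z')$ admissible, and $|y-\theta(x)|\le C''x$ for an absolute constant $C''$.

By \eqref{eq:h}, we can take such an $x$ with $x=x_*-O(1)$ and $h(x)\le-(C+C'')x$. Then $x^2-r+Cx\le y<r$, so Lemma~\ref{lem:band}(ii) shows that $rx-y=rx_*+O(r)$ is missing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first formula follows from Proposition~\ref{prop:last} and $c=\binom r2-\mu/2$.

We count the missing values band by band. The bands with $x<C$ contain $O(r)$ values in total. By Lemma~\ref{lem:band}(i), each of the $O(r^{1/4})$ bands with $\sqrt r-C<x\le x_*+O(1)$ has $O(r^{3/4})$ missing values. Later bands have none. So the bands outside the range $C\le x\le\sqrt r-C$ contribute $O(r)$.

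For $x$ in this range, $x^2+Cx<r$, so Lemma~\ref{lem:band}(ii) applies throughout the band. By the two parts of that lemma, the number of missing values with $y\ge\theta(x)+Cx$ is
\[
 \tfrac12(r-x^2)+O(x).
\]
Now let $z<z'$ be consecutive admissible values, and consider $y\in[Q_x(z),Q_x(z'))$ with $rx-y$ even. The value $rx-y$ is attained if $y\in I^-_{x,z}$, and is missing if $y\notin I^+_{x,z}$. The number of missing values in this interval is therefore
\[
 \tfrac12\bigl((z'-z)x-3z^2\bigr)_++O(z+1),
\]
where $u_+=\max\{u,0\}$. Only $z=O(\sqrt x)$ is relevant for $y<\theta(x)+Cx$, so the errors sum to $O(x)$. For $u\ge1$ and each residue $\rho$, comparison with an integral gives
\[
 \frac12\sum_{\substack{z\ge0\\ z\equiv\rho\ (\mathrm{mod}\ 3)}}(u-3z^2)_+=\frac{u^{3/2}}{9\sqrt3}+O(u).
\]
If $3\mid r+x+1$, all three residue classes of $z$ are admissible, each with $z'-z=1$. Otherwise two classes are admissible, one with $z'-z=1$ and one with $z'-z=2$. The number of missing values in band $x$ is thus
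\[
 \frac{r-x^2}2+\frac{\kappa_x\,x^{3/2}}{9\sqrt3}+O(x),
 \qquad
 \kappa_x=\begin{cases}3,&3\mid r+x+1,\\ 1+2\sqrt2,&3\nmid r+x+1.\end{cases}
\]
The mean of $\kappa_x$ over three consecutive values of $x$ is $(5+4\sqrt2)/3$. Summing over $C\le x\le\sqrt r-C$ gives
\[
 \frac13\,r^{3/2}+\frac{5+4\sqrt2}{27\sqrt3}\cdot\frac25\,r^{5/4}+O(r),
\]
which is the second formula.
\end{proof}

Finally, we justify the count of undecided values stated in the introduction. In a band with $C\le x\le x_*+O(1)$, Lemma~\ref{lem:band} and Theorem~\ref{thm:param}(ii) decide $rx-y$ unless $y$ is within $Cx$ of $x^2$ or of $x^2-r$, or $y\in I^+_{x,z}\setminus I^-_{x,z}$ for some $z=O(\sqrt x)$. These exceptions number $O(x)$ in each band. Together with the bands $x<C$, they number $O(r)$.

\end{document}
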